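# Cram is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Cram, two players alternately place dominoes on the free cells of a grid, and a player who cannot move loses. The game has been studied for more than fifty years, but the complexity of deciding its winner has remained open. We prove that Cram is PSPACE-complete, even when the free cells form a single polyomino. It follows that Arc Kayles, which was only recently shown to be PSPACE-complete on general graphs, remains so on planar bipartite graphs of maximum degree four.

## 1 Introduction

*Cram* is a paper-and-pencil game for two players. The board is a finite set of cells of the square grid. A move covers two free cells that share a side, and the player who makes the last move wins.

Cram was popularized by Gardner [8] and is treated in *Winning Ways* [1]. On a single row it is Dawson's Kayles. Empty rectangles with a side of even length are solved by symmetry, and other small boards have been solved by computer [10]. Hanaka et al. [9] record the complexity of general boards as open. To our knowledge, not even NP-hardness was known.

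On a general graph, where a move deletes two adjacent vertices, the game is called *Arc Kayles*. Its complexity was a question of Schaefer [12], which Bonnet [2] settled in 2026 by proving PSPACE-completeness. His reduction is built around a large complete bipartite graph, and he leaves open the cases of planar graphs and of bounded degree. The partisan version, in which each player has their own edges, is PSPACE-complete [4], even on planar graphs of maximum degree three [15].

Dots & Boxes has a similar history. Demaine and Diomidov [7] proved hardness on multigraphs, and Buchin, Hagedoorn, Kostitsyna and van Mulken [3] proved it for the game on the grid, answering a question of Demaine [5]. Buchin et al. close by asking for the complexity on grids of other games that are hard on general graphs. Cram resists their approach because it has no score. Both players have the same moves, either of them can destroy any gadget at any time, and only the parity of the number of moves matters.

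In this paper, we prove that Cram is PSPACE-complete. One player drives a token through a network by a sequence of threats, in the spirit of Generalized Geography [11, 12]. We do not try to protect the wires. Instead, we show that the value of the network obeys a simple formula even after it has been damaged. A path of six cells at the end of the network lets either player use this formula to win as soon as the opponent deviates. Bonnet's construction also has one special vertex from which deviations are punished. Our wires and the formula for their values have no counterpart there.

Section 1.1 introduces the terminology. Section 2 gives the structure of the reduction, and Section 3 the gadgets. In Section 4 we prove the formula, and in Section 5 we give the players' strategies.

### 1.1 Cram

The *value* g(G) of a position G is the least nonnegative integer that is not the value of a position reachable in one move. The player to move loses exactly when the value is 0. The value of a disjoint union is the bitwise sum ⊕ of the values of its parts [1]. The paths P₂, P₃, P₄, P₅, P₆ have values 1, 1, 2, 0, 3.

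Color the grid like a chessboard. We call the black cells *agents* and the white cells *squares*. In a move, an agent *takes* one of its squares, that is, an adjacent square, and both disappear. An agent that loses its last square to another agent *starves*. We discard isolated cells.

A square is *private* if it has only one neighbor. An agent with a private square is *safe*, and it *passes* by taking that square. A safe agent stays safe until it moves. An unsafe agent with exactly one square is *threatened*, and the other agents on that square are its *starvers*. Let ν(G) be the number of agents and τ(G) the number of threatened agents, both modulo 2, and put

φ(G) = ν(G) ⊕ 2τ(G).

We prove the following lemma in the appendix.

**Lemma 1.**

- (a) Deleting a square does not change the value if each of its neighbors has another square that is private.
- (b) If two agents share two squares that have no other neighbors, then giving each agent a private square instead does not change the value.
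- (c) If all agents of G are safe, except possibly for one threatened agent, then g(G) = φ(G).

## 2 Structure of the construction

We call the first player Trudy and the second Fred. A *network* is a plane acyclic directed graph with one *start*, one *goal*, and four kinds of *junctions*:

- *forks* and *switches*, with one incoming and two outgoing arcs;
- *merges*, with two incoming arcs and one outgoing arc;
- *gates*, with one incoming and one outgoing arc.

Gates come in pairs. The two gates of a pair touch in the drawing, and their arcs run past each other in opposite directions. In the *routing game*, a token moves from the start along the arcs. Trudy chooses the arc at forks, and Fred chooses it at switches. Trudy loses if the token reaches a gate whose partner it has passed, and she wins if it reaches the goal.

**Lemma 2.** It is PSPACE-hard to decide whether Trudy wins the routing game.

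*Proof.* We reduce from quantified Boolean formulas in conjunctive normal form [13]. After adding the clauses xᵢ ∨ ¬xᵢ, every literal occurs.

From the start, a main line runs to the right. For each variable xᵢ, in quantifier order, it splits into two lanes that then merge. The split is a fork if xᵢ is existential and a switch otherwise. The upper lane stands for true, the lower lane for false, and each lane has a gate. After the last variable, a tree of switches selects a clause, and a tree of forks selects one of its literals.

The arcs leaving these trees continue to the right. They are permuted and merged until there is one arc per literal. The arcs of the negative literals then turn and run to the left above the main line, and those of the positive literals do so below it. We permute them along the way so that the arc of ¬xᵢ passes next to the upper lane of xᵢ, and the arc of xᵢ next to the lower lane. There each gets a gate, paired with the gate of that lane. To the left of the start, all these arcs are merged into the goal. The token gets through exactly when the selected literal is true, so Trudy wins exactly when the formula is true.

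Arcs cross only where they are permuted, and there they all run in the same horizontal direction. Replace a crossing of arcs A and B by a merge followed by a fork, with a gate on each of the two entries and two exits. Pair the entry of A with the exit of B, and the entry of B with the exit of A. Paired gates are neighbors around the crossing and are traversed in opposite directions, so they can be made to touch. The graph stays acyclic, and Trudy must leave each crossing along the arc on which she entered. ∎

Crossovers of this kind are familiar from block-pushing puzzles [6].

**Token representation.** Each arc becomes a chain of agents with three squares each. The token is an agent with only two squares left. Trudy takes one of them and so threatens the agent. Fred answers by letting the agent take its last square. That square also belongs to the next agent of the chain, which becomes the token.

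**Punishing deviations.** An agent t at the goal carries a path of six cells. Moving t detaches a path of value 0 or 3, at the mover's choice. As long as both players follow the routing game, neither choice wins, until the token arrives at the goal. After a deviation, either one of the two choices wins, or there is a winning reply next to the token.

## 3 Gadgets

The agents of the construction are *nodes* and *helpers*. Every helper has a private square, its *leaf*, and is therefore safe. Every node has three squares, each of which is an *in-square*, an *out-square* or a *side square*. Apart from the two ends of the network, every out-square of a node is an in-square of another node.

In the figures, `n` is a plain node, `x` is a junction node, `h` and `L` are helpers, `o` is a square, and `.` is not part of the board. Wires continue periodically beyond the figures.

### 3.1 Basic wiring

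A *plain node* has one square of each kind. It has a helper that is adjacent to its in-square and its side square. Each arc of the network becomes a *wire* of at least ten plain nodes.

```
                                          . . . o . .
                      . . o . . . . .     . . o n . .
o . . . o . . . .     . . h o . o . .     . o h o . .
h o . . h o . . .     o n o n . h o .     o . . n o .
o n o n o n o n o     h o . o n o n o     h o . o h o
. . h o . . h o .     o . . h o . . .     o n o n . .
. . o . . . o . .     . . . o . . . .     . . h o . .
                                          . . o . . .
```
*Figure 1. A straight wire, a jog and a turn, each entered from the left.*

### 3.2 Junction gadgets

Each junction becomes a single node, which we also call a junction.

- A **switch** has one in-square, two out-squares and no helper.
- A **merge** has two in-squares and one out-square. Its helper is adjacent to both in-squares.
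- A **fork** has one in-square, a *main* out-square and a second out-square. The helper of the plain node after the main out-square is also adjacent to the in-square of the fork. We call it the helper of the fork as well.
- A **gate** is like a fork, but has a side square in place of the second out-square. The side squares of two paired gates are adjacent to one common helper, their *lock*.

```
                              . . o h o . . . . .
                              . . . o n . . . . .
. . . . o . o . . . .         . . . . o h o . . .
. . . o h . h o . . .         . . . . n o . o . .
o n o n o x o n o n o         o . o h o . . h o .
. o h . . o . . h o .         h o . o x o n o n o
. . o . . n o . o . .         o n o n . h o . . .
. . . . . o h o . . .         . . h o . o . . . .
                              . . o . . . . . . .
```
*Figure 2. A switch, entered from below, and a merge, entered from the left and from above.*

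```
                              . . . o . . . . . . .
. . o . . . . . . .           . . . h o . o . . . .
. . h o . o . . . .           . o n o n o h o . . .
o n o n o h o . . .           . h o . . x o n o n o
h o . . x o n o n o           . o . . . o . . h o .
o . o h o . . h o .           . . o . . L o . o . .
. . . o n . . o . .           . o h . . o . . . o .
. . . . o h o . . .           o n o n o x . . o h .
. . . . n o . . . .           . . . o h o n o n o .
. . . . o . . . . .           . . . . o . o h . . .
                              . . . . . . . o . . .
```
*Figure 3. A fork, entered from the left, and a pair of gates with lock L. The upper gate is entered from the left and the lower gate from the right.*

### 3.3 Start and goal

The first node of the network has no in-square. The out-square of the last node z\* is adjacent to a helper t. The *handle* is a path r₁r₂r₃r₄r₅r₆ whose end r₆ is adjacent to t.

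```
o . . . . . . . . .
h o . . . . . . . .
o n o t r r r r r r
. . . o . . . . . .
```
*Figure 4. The last node, the helper t and the handle.*

Let N₀ be the board without the handle. If it has an odd number of agents, we add an isolated domino, so that ν(N₀) = 0. For a position N that contains t, we write W(N) for N with the handle attached. Our instance of Cram is W(N₀).

**Lemma 3.** The board W(N₀) can be laid out in the grid in polynomial time, with no adjacencies other than those described.

*Proof.* Contracting each pair of gates gives a plane graph of maximum degree four. Compute an orthogonal grid drawing of polynomial size with the same embedding [14], and scale it by a large constant. At each vertex place the gadget, mirrored if the cyclic order of its arcs requires it, with its agents on black cells. Route the wires along the edges using the turn of Figure 1.

A jog translates the rest of a wire by one cell backwards and one cell sideways, to either side. These two translations generate all translations that preserve the coloring. A constant number of jogs therefore aligns each wire with the gadget at its end. ∎

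Two small positions will split off during play. A *trap* consists of a threatened node whose square is the in-square of a plain node without an out-square, together with the helper of that plain node. A *standoff* consists of two consecutive plain nodes with their helpers, a threatened node on the in-square of the first, and a threatened node and a helper on the out-square of the second. The next lemma is proved in the appendix.

**Lemma 4.** A trap has three agents and value 0. A standoff has value 1, which equals its φ.

## 4 Values of positions

In this section, positions are reachable from N₀. There is no handle, and t is an ordinary helper.

An unsafe node is *full* if it has three squares and *weak* if it has two. A node y *follows* x if an out-square of x is still present and is an in-square of y. We say that y is *d steps after* x if there is a sequence x = x₀, …, x_d = y in which each node follows the previous one and x₁, …, x_{d−1} are full plain nodes. We distinguish four types of nodes.

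| Type | Description |
|---|---|
| F | a weak plain node without an in-square |
| B | a weak plain node without an out-square |
| M | a weak node that has an in-square with no helper on it, and whose other square is not an in-square |
| T | a threatened node whose square is an out-square, or is an in-square whose only other neighbor is a junction |

An unsafe plain node has its helper if and only if it has its side square. Hence every weak plain node has type F, B or M. A node of type M *pushes* by taking its other square.

An in-square of a junction x is *blocked* if, through that square, x is at most two steps after a node of type F or T, or at most four steps after a node of type M. An out-square of x is *blocked* if, through that square, a node of type B is at most four steps after x, or a node of type M or T follows x. All other squares of x are *free*. When a merge has disappeared, we apply these terms to the squares of its helper.

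A position is *regular* if it satisfies the following conditions.

- **(R1)** No node of type B follows a node of type F or T, or is at most three steps after a node of type M. No node of type M or T follows a node of type M or T. No safe plain node follows a node of type T.
- **(R2)** A full junction has at most one blocked square. A weak junction has none, unless it has type M. If a square of a safe junction, or of the helper of a vanished merge, is blocked by a node of type T, then its other squares are free.
- **(R3)** Every threatened node has type T.
- **(R4)** An unsafe merge that has both in-squares but no helper has a free out-square.

A component is *small* if it is covered by Lemma 1(c), or is a P₆, or is a standoff. Small components have value φ. A position is *good* if, up to Lemma 1(a) and (b), it is a disjoint union of a regular position and small components. Our aim is to show that all good positions have value φ.

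**Lemma 5.** Let G be regular.

- (a) No agent is a starver of two nodes. A sole starver is one of the following: a junction or the helper of a vanished merge, all of whose other squares are free; the helper of a vanished fork or gate; or a helper whose other squares are private.
- (b) A full junction that loses its blocked square violates none of the conditions.
- (c) The following moves lead to good positions: a node takes a square that is adjacent to no other unsafe node; a junction takes a free square; a node of type M pushes. They change τ only if the mover is threatened or is a sole starver.

*Proof.* (a) By (R1), a plain node that follows a node of type T is full, so its helper is a second starver. The rest follows from (R2).

(b) The junction keeps two free squares. If it now has type M, it satisfies (R1) because these squares are free. If it is a merge that has lost its out-square, then it had its helper by (R4), and it still does.

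(c) Deleting a node creates no weak or threatened node, and it can only unblock squares. It may make the out-square of a plain node private. If that plain node follows a node of type T, then the two form a small component together with the helper.

It remains to consider the other node on the square taken. A free square belongs to no other unsafe node, or to a full plain node. That node gets type F or B, and it satisfies (R1) because the square was free. Wires are long, so it blocks nothing at the far end of its wire.

A push affects no unsafe node, or takes a blocked square from a full junction, or gives a full plain node type F. In the last case, (R1) shows that no node of type B follows it. Any square that it blocks was already blocked. ∎

We also use the moves of Lemma 5(c) as replies in positions that one move has damaged. The same local checks show that they cause no further violation.

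The next lemma cuts a threat off from the rest of the board.

**Lemma 6.** Let a node z of type T be followed by a plain node n that is safe or has type M. Suppose that one of the following holds.

- (i) The position arose from a regular one by a move of the helper of n.
- (ii) The node z is the first of its wire, and the position violates no other condition.

Then the position is good, or some move that starves nobody and preserves τ makes it good.

*Proof.* If n has no out-square or a private one, then the component of z is already small. Otherwise let Q be the out-square of n. If there is no other node on Q, the helper on Q passes. If there is such a node n′, it moves as follows.

- If n′ has type M, it pushes.
- If n′ is another plain node, it passes if it is safe, and takes its side square otherwise.
- If n′ is a junction not of type M, then we are in case (i), and Q was blocked by z. So the other squares of n′ are free, and n′ takes one of them. A merge takes its other in-square if it has one. A fork or gate takes its main out-square only if it has no alternative. In that case the square is private by (R2), so the helper is gone.

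At most one helper remains beside n on Q. Its other squares are private, after applying Lemma 1(b) in the case of a fork or gate. So the component of z is a P₆ or is covered by Lemma 1(c). The rest is good by Lemma 5(c). ∎

A threat can always be answered, if necessary by a counter-threat.

**Lemma 7.** Let G be regular. Let z be a node of type T in G, or a node of type F or M that has just been left with only its out-square by a move whose mover was not a sole starver. Then some move that starves nobody and changes τ leads to a good position.

*Proof.* Let b be the square of z, and let n be the other node on b. If n is absent, safe or a full junction, then z takes b, and Lemma 5 applies. If n has type M, then n pushes, which makes z safe. By (R1) and (R2), the only remaining case is that n is a full plain node. Then z takes b and n gets type F, unless this would violate a condition. That can happen in three ways.

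*A node of type B follows n.* Then n takes its own out-square instead. This leaves z and the node of type B threatened, in two small components.

In the other two cases, z is three steps before a junction x, or before the helper of a vanished merge, and taking b would block a square Q there in violation of (R2). We leave z threatened, which the conditions allow at that distance, and change τ elsewhere.

*The junction x is weak and not of type M.* Then Q has a helper on it, by (R4) and the definition of type M. Let Q′ be the other square of x. If a lock or another node is adjacent to Q′, that agent takes Q′, and the component of z becomes a standoff. Otherwise the plain node on Q takes Q, and x is threatened in a small component.

*Another square is blocked, by a node y.* We play as follows.

- If y has type T, it takes its square.
- If y has type F, its helper takes its side square.
- If y has type M and comes before x, the node that y follows takes the in-square of y.
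- If y has type B and is at least two steps after x, the node that y follows takes the in-square of y.
- If y has type B and follows x, its helper takes its side square.
- If y has type M and follows x, its out-square is taken by the next node, or by the helper if that node is gone.

In the first case a threat disappears. Either x loses its blocked square, or a node of type F now blocks it. In the fourth case y is threatened in a small component. In all other cases y gets type T, and it follows x or is followed by x or by a full plain node. No further square becomes blocked, so the position is good. ∎

**Lemma 8.** Every good position G has value φ(G).

*Proof.* We use induction on the number of cells. Both g and φ are additive, so we may assume that G is regular.

We first show that no move leads to the value φ(G). Let an agent u take a square Q, giving G′. A move that starves nobody changes ν. So for such a move it suffices to show that G′ is good, or to give a reply that starves nobody and leads to a good position with the same τ as G. A *victim* is a node that was adjacent to Q and is still present and unsafe in G′.

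*Case 1: a node starves.* If u is a node, then two nodes are deleted. If u is a helper, then another node on Q is safe afterwards or is a full junction losing its blocked square. By Lemma 5, G′ is good, with the same ν and the other τ. From now on nobody starves.

*Case 2: there is no victim.* If u is a node, then G′ is good by Lemma 5(c). If u is a helper, two violations are possible. A plain node following a node of type T may have become safe, and then we apply Lemma 6. Or a merge violates (R4). Then a plain node on one of its free in-squares takes its own side square, or passes if it is safe. This makes the merge safe.

*Case 3: a victim is a junction x not of type M, and Q was free for x.* A second victim, if there is one, gets type B and violates nothing. By Lemma 5(a), u was not a sole starver. By (R2), x has another free square Q′. If x is not a sole starver in G′, the reply is that x takes Q′.

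Otherwise x has only Q′ and the square of a threatened node. If Q′ is a side square, the lock passes. If another node is on Q′, it passes if it is safe and takes its side square if not. If neither applies, no reply is needed. In each case the component of x is now small.

In the remaining cases, a victim that is a junction not of type M loses a blocked square and violates nothing, by Lemma 5(b). So G′ is good unless there is a victim y that was plain or of type M. There is at most one such victim.

*Case 4: y was full and gets type F or B.* If u was a sole starver, then Q was free and G′ is good, by Lemma 5(a). Suppose that u had type T, so that y has type F. Then G′ is good unless a node of type B follows y, or y is two steps before a newly blocked square. In both situations a plain node follows y. It takes the out-square of y, which leaves y threatened in a small component and restores τ. For any other u, the reply is that y takes its side square.

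*Case 5: y was full and gets type M.* Here u is the helper of y, and u was not a sole starver. Since y is unsafe, it follows a node p. The reply depends on what p was in G.

- If p was a full plain node or had type F, then p takes its side square, and y becomes safe.
- If p was safe, then y takes its in-square.
- If p had type T, we apply Lemma 6.
- If p was a full junction whose square leading to y was blocked, then p is not a starver. It takes a free square, and y becomes safe.
- Otherwise p had type M, or was an unsafe junction whose square leading to y was free. If a node of type M follows y, that node pushes, and y becomes safe. If not, y pushes, and p becomes safe.

For the last reply, note that no node of type B was at most three steps after p. Also, if the push of y takes or blocks a square of the next junction, then p had type M and already blocked that square. So the push causes no violation.

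*Case 6: y had type F, B or M and becomes threatened.*

(a) *Its last square is a side square.* Then y takes it.

(b) *Its last square is an in-square.* This square has no helper on it, so y follows a node p. By (R1) and (R2), p is safe, full or of type F. If p is safe, then y takes its square. If p is an unsafe plain node, it takes its side square. If p is a full junction, then y blocked it, so it is not a starver of another node, and it takes a free square.

In (a) and (b), Lemma 5(a) and (R1) show that u was neither threatened nor a sole starver. So the reply restores τ.

(c) *Its last square is an out-square.* If u was not a sole starver, we apply Lemma 7. Otherwise, by Lemma 5(a), u is the helper of a vanished fork or gate, and y is the first node of its wire. The move has ended one threat and made another, so τ is unchanged. Then G′ is good or Lemma 6(ii) applies.

It remains to show that every value below φ(G) can be reached. If τ(G) = 1, then Case 1 gives a move to the value ν(G), and Lemma 7 gives a move to the value ν(G) ⊕ 1.

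If ν(G) = 1, we need a move to a good position that starves nobody and preserves τ. Any node that is neither threatened nor a sole starver has such a move, by Lemma 5(c). If there is no such node, then every threatened node has exactly one starver. These pairs account for an even number of agents, so some helper is not a starver. That helper passes. No plain node follows a node of type T here, and a merge that loses this helper is safe afterwards, so the position stays regular. ∎

## 5 Players' strategies and PSPACE-completeness

We now attach the handle. By Lemma 8, a player wins from W(N) by moving t in either of the following situations. In both, N − t is good by Case 2 above, provided that t is not a starver.

- **Closing.** If N is good with value 1, then t takes r₆. This leaves N − t and P₅, both of value 0.
- **Cancelling.** If N is good with value 2, then t passes. This leaves N − t and P₆, both of value 3.

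The routing game can be played on a position N, starting from a weak node v. The token moves along the out-squares that are present and may enter only full nodes. When it leaves a gate, the partner of that gate no longer counts as full. The *runner* chooses at forks, and also at v if v is a switch. The opponent chooses at all other switches. The runner wins if the token is at z\*. We call v *hopeless* if the runner has no winning strategy. Deleting cells never helps the runner.

### Strategy against a hopeless token

A weak node is *live* if it is a junction or z\*, or if following out-squares from it through unsafe plain nodes leads to an unsafe junction or to an unsafe z\*. A position containing t is *tidy* if

- it is regular, has ν = 0, and has no threatened node;
- no unsafe junction has a blocked out-square; and
- it has at most one live node, the *token*, which is hopeless and either has type F or is a junction with an out-square.

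**Lemma 9.** If N is tidy, then the player to move in W(N) loses.

*Proof.* We use induction on the number of cells. The values of N and N − t are 0 and 1.

*Moves in the handle or by t.* The move r₅r₆ leaves the value 2. After any other move inside the handle, t takes r₆. What remains of the handle then has value 1, so the total is 0. If t takes r₆, the value is 1, and if t passes, it is 1 ⊕ 3.

Suppose that t takes the out-square of z\*. Then z\* is safe or gets type B. In the latter case no weak node is at most three steps before z\*, since it would be live and not hopeless. So the position is regular, and the total value is again 1 ⊕ 3.

*Other moves.* Let such a move lead to N′. If N′ is good and has no threatened node, closing wins. Otherwise we use the replies from the proof of Lemma 8, with three modifications, to return to a tidy position. Case 1 does not occur, and in Case 2 the position N′ is good.

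In Case 3, the junction x takes a free square. If this is not an out-square, it creates at most a node of type B at the end of a wire, which preserves tidiness. If it is an out-square, then x was the token or was blocked by the token. The old token is gone or no longer live, and the first node after x may become the new token. It is hopeless, since the runner could have forced the token there. In particular, if x is a gate, then its lock has been used.

The exception is a switch x with a blocked in-square. Our first modification is that the node before x then takes its side square, which makes x safe.

In Cases 4, 6(a) and 6(b), the replies create no weak node. The move itself may have taken a blocked in-square from a junction, by means of its helper. That junction is then the new token. It is hopeless, and the old token is gone or no longer live.

In Case 5, the first two replies create no weak node, and the next two do not occur. A push by a node of type M that was present in N creates no new live node. If p has type M and y pushes, then either the token advances or no live node arises.

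Our second modification concerns the remaining situation, in which p is a junction not of type M and no node of type M follows y. Then p takes a free square other than the one leading to y, and y becomes safe. Since N′ is not good, p violates (R2) or (R4). So the square taken is an out-square only if p is a fork or switch that is the token or is blocked by the token. The new token is hopeless unless p is a full switch and this is the wrong branch. In that case the branch of y is hopeless, and y pushes instead, which makes p safe.

In Case 6(c), we use Lemma 7. Its last two exceptions do not occur, since they need a second live node, a blocked out-square of an unsafe junction, or a second threat. Its first exception splits off two components of value 2, which cancel and may be discarded. Otherwise the weak node advances, and it is hopeless if it is live. Our third modification applies when the threatened node is followed by a full switch. The switch then takes the out-square of a hopeless branch, which makes the threatened node safe. ∎

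### Strategy for Trudy

**Lemma 10.** If Trudy wins the routing game, then she wins W(N₀) moving first.

*Proof.* Trudy maintains the following at her turns. The position is W(N), where N is regular, ν(N) = 0, and no node is threatened. There is exactly one weak node v, and she wins as the runner from v.

If v = z\*, she lets t take the out-square of v. This leaves a good position of value 3 and the handle P₆, so she wins. Otherwise she threatens v as follows.

- If v is plain, its helper takes its side square.
- If v is a gate, the lock takes its side square.
- If v is a merge, the last node of the other incoming wire takes its remaining in-square.
- If v is a fork or switch, the first node of the branch that she does not want takes the out-square leading to it.

The nodes used here are present, because earlier play has removed only nodes on the path of the token and neighbors of junctions that it has passed. Call the resulting position N₁. It is regular and has value 3. Its only threatened node v is followed by a full node n, and it has no weak node. We consider all of Fred's moves.

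*Moves in the handle or by t.*

- After r₁r₂, the helper t passes, leaving 2 ⊕ 2 = 0.
- After r₂r₃ or r₄r₅, the value is 1 ⊕ 3 by Lemma 1(a). After r₅r₆ it is 2 ⊕ 3.
- If t takes r₆, the value is 2. If t passes, it is 2 ⊕ 3.
- After r₃r₄, the node z\* takes its side square. The component of t has value 2, the domino r₁r₂ has value 1, and the rest has value 3.
- If t takes the out-square of z\*, then z\* takes its side square. The handle and the rest both have value 3.

Trudy wins in all these cases.

*Moves that end the threat.* If v takes its square, or if n is a switch and takes an out-square, then the token advances and Trudy's invariant holds again. If v starves, the position is good with value 1, and she wins by closing.

*All other moves.* These lead to a position N′ with ν(N′) = 0 in which v is the only threatened node. If N′ is good, she wins by cancelling. A single move creates at most one weak plain node and at most one weak junction, and it creates both only by taking the square between them. It cannot violate (R4). So if N′ is not good, one of the following has happened.

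1. *The node n is plain and now has type B.* Then v lies in a trap, of value 0. The rest is good with value 1, and she wins by closing.
2. *The node n is plain and is now safe or of type M.* Then n takes the square of v. No weak node remains, so the position is tidy, and she wins by Lemma 9.
3. *A junction x, one or two steps after v, has become weak or has a second blocked square.* Then x takes its in-square on the side of v. This starves v, or splits off a trap, which we discard. The rest has ν = 0 and at most one weak node. That node lies within four steps of the former place of x, so it is not live and blocks nothing. The rest is therefore tidy, and she wins by Lemma 9. ∎

**Theorem 11.** Cram is PSPACE-complete, even if the free cells form a single polyomino.

*Proof.* A game on k cells lasts at most k/2 moves, so its game tree can be searched in polynomial space.

For hardness, take a network from Lemma 2 and build W(N₀) by Lemma 3. If Trudy wins the routing game, then she wins W(N₀) by Lemma 10. If she does not, then the first node is hopeless, so N₀ is tidy, and she loses by Lemma 9.

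The board is connected except for the domino that may have been added in Section 3.3. Replace that domino by a path of three cells directly above t in Figure 4. By Lemma 1(a), this does not change the value. ∎

**Corollary 12.** Arc Kayles is PSPACE-complete on connected induced subgraphs of the square grid, and hence on planar bipartite graphs of maximum degree four.

## 6 Conclusion

We have shown that Cram is PSPACE-complete. This also answers Bonnet's questions [2] about Arc Kayles on planar graphs and on graphs of bounded degree.

Several questions remain. Our boards have many holes and unbounded width. Is Cram hard on polyominoes without holes, or on boards with a fixed number of rows? The only cells of degree four in our construction are the helpers of forks and gates, and possibly t. Is Arc Kayles hard for maximum degree three? Our proof adds the values of components, so it does not carry over directly to misère Cram. Finally, it says nothing about who wins on an empty rectangle with two odd sides.

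## A Omitted proofs

*Proof of Lemma 1.* We use induction on the number of cells.

(a) Taking the square in question gives the same position as passing with the same agent after the square has been deleted. All other moves correspond directly, and they preserve the hypothesis.

(b) Moves of other agents correspond directly and preserve the hypothesis. After a move by one of the two agents, the other has a private square in both versions. The resulting positions agree up to surplus private squares, to which (a) applies.

(c) If all agents are safe, then each moves exactly once, and the value is ν. Now let z be threatened. If z takes its square, the value becomes ν ⊕ 1, and if a starver takes it, the value becomes ν. Every other move makes z safe or leaves a position of the same kind, so it leads to the value ν ⊕ 1 or ν ⊕ 3. If ν = 1, there are at least two safe agents. One of them can pass while a starver remains, which gives the value 2. Hence the value is ν ⊕ 2. ∎

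*Proof of Lemma 4.* Up to surplus private squares, each of the six moves in a trap leaves a P₂, a P₃ or a P₄. None of these has value 0, so the trap has value 0.

In a standoff, let y and x be the threatened nodes, and let n₁ and n₂ be the plain nodes, with side squares s₁, s₂ and helpers h₁, h₂. The squares along the chain y, n₁, n₂, x are b₀, b₁, b₂, and h₃ is the helper on b₂. There are seven agents and two threats, so φ = 1. The table gives a reply to every move. The values of the components that remain follow from Lemma 1 and g(P₆) = 3.

| Move | Reply | Value |
|---|---|---|
| n₁ or h₁ takes b₀ | n₂ takes b₂ | three safe agents: 1 |
| n₂ or h₃ takes b₂ | n₁ takes b₀ | three safe agents: 1 |
| y takes b₀, or n₂ takes b₁ | the other of these two moves | 2 ⊕ 2 ⊕ 1 |
| x takes b₂, or n₁ takes b₁ | the other of these two moves | 2 ⊕ 2 ⊕ 1 |
| n₁ takes s₁, or n₂ takes s₂ | the other of these two moves | 2 ⊕ 2 ⊕ 1 |
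| h₁ takes s₁ or passes | n₂ takes s₂ | 3 ⊕ 2 |
| h₂ moves, or h₃ passes | n₁ takes s₁ | 2 ⊕ 3 |

Every reply leads to the value 1, so no move does. If n₁ takes s₁, then two components of value 2 remain, by Lemma 1(b) and (c). So there is a move to the value 0, and the standoff has value 1. ∎
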